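# The exact exception sets for intrinsically Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leobacher and Steinicke proved that a continuous function which is intrinsically $L$-Lipschitz outside a permeable set is intrinsically $L$-Lipschitz everywhere. They asked whether permeability is also necessary in $\mathbb R^n$. We replace permeability by a condition that is necessary and sufficient for arbitrary subsets of metric spaces. We answer their question negatively for every $n\ge2$, with a compact counterexample of the least possible Hausdorff dimension. We also determine when their converse does hold. Finally, we show that paths with countable intersections characterize removability for continuous $W^{1,p}$ functions for all $1\le p<\infty$, extending a theorem of Ntalampekos for $p=n$.

## 1. Introduction

Let $(M,d)$ be a metric space and let $\Theta\subset M$. Write $|\gamma|$ for the trace of a path $\gamma$ and $\ell(\gamma)$ for its length. Let $\rho(x,y)$ be the infimum of the lengths of paths from $x$ to $y$. The space is a *length space* if $\rho=d$, and *proper* if closed balls are compact.

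A map $f$ from $M$ to a metric space $Y$ is *intrinsically $L$-Lipschitz off $\Theta$* if $d_Y(f(a),f(b))\le L\ell(\gamma)$ for every rectifiable path $\gamma$ in $M\setminus\Theta$ from $a$ to $b$.

For $C\ge1$, call $\Theta$ **$C$-removable** if, for all $Y$ and $L>0$, every continuous map that is intrinsically $L$-Lipschitz off $\Theta$ satisfies $d_Y(f(x),f(y))\le CL\rho(x,y)$ on $M$. **Removable** means $1$-removable. It suffices to test $Y=\mathbb R$ and $L=1$, by considering $L^{-1}d_Y(f(x),f(\cdot))$.

Put $K(\gamma)=\overline{|\gamma|\cap\Theta}$. Call $\gamma$ **thin** if it is rectifiable and $K(\gamma)$ is at most countable. The set $\Theta$ is **permeable** if, whenever $\rho(x,y)<\infty$ and $\varepsilon>0$, a thin path of length less than $\rho(x,y)+\varepsilon$ joins $x$ to $y$.

### Previous results

The main theorem of Leobacher and Steinicke [LS, Theorem 15] says that *permeable sets are removable*. They proved the converse in $\mathbb R$ (see also [CFP]) and asked whether it holds in $\mathbb R^n$ [LS, Remark 25]. An example of Rajala given there is impermeable and $\sqrt2$-removable, but it is neither closed nor removable.

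Buczolich, Leobacher and Steinicke [BLS] constructed impermeable Hölder graphs. Leobacher, Rajala, Steinicke and Thuswaldner [LRST] gave many criteria for permeability in terms of measure, dimension and self-similarity. To my knowledge, the question has remained open for $n\ge2$, and no characterization of removable sets was known there.

For the Sobolev analogue, Ntalampekos proved that a compact set in $\mathbb R^n$ is removable for continuous $W^{1,n}$ functions if and only if it is *CNED*. This means that restricting to thin paths does not change the $n$-modulus of the paths joining two disjoint continua. Sufficiency is in [N1], and necessity is in the recent paper [N2].

### New results

A **gauge** on $M$ is a monotone function $\tau$ from subsets of $M$ to $[0,\infty]$ such that $\tau(B(a,r))\to0$ as $r\to0$, for each $a\in M$. A set is **$\tau$-null** if it has countable covers $(A_i)$ with $\sum\tau(A_i)$ arbitrarily small. Countable sets are null for every gauge.

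One example is $\tau(A)=\operatorname{diam}f(A)$ with $f$ continuous. Another is $\tau(A)=h(\operatorname{diam}A)$, where $h$ is a *Hausdorff function*: nondecreasing, positive on $(0,\infty)$, with $h(0)=h(0+)=0$. Its null sets are those of the Hausdorff measure $\mathcal H^h$.

A **chain** from $x$ to $y$ is a finite succession of steps leading from $x$ to $y$. Each step is either a rectifiable path in $M\setminus\Theta$ or a *jump* $(a,b)$ between arbitrary points. The *length* of the chain is the total length of its paths. Its *$\tau$-defect* is the sum of $\tau(\{a,b\})$ over its jumps.

Consider the following conditions, each required for every gauge $\tau$, every $\varepsilon>0$, and all $x,y$ with $\rho(x,y)<\infty$.

- **(Ch$_C$)** Some chain from $x$ to $y$ has length $<C\rho(x,y)+\varepsilon$ and $\tau$-defect $<\varepsilon$.
- **(P$_C$)** Some path $\gamma$ from $x$ to $y$ has length $<C\rho(x,y)+\varepsilon$, and $K(\gamma)$ is $\tau$-null.

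Permeability implies (P$_1$). The difference is that in (P$_1$) the path may depend on the gauge.

**Theorem A.** *Let $\Theta$ be any subset of any metric space $M$.*

1. *$\Theta$ is $C$-removable if and only if* (Ch$_C$) *holds.*
2. (P$_C$) *implies $C$-removability. The converse holds if $M$ is a complete length space.*
3. *If $M$ is proper, it suffices in* (P$_C$) *to use the gauges $h(\operatorname{diam}A)$.*
4. *If $M$ is a length space, then $\Theta$ is $C$-removable for some $C$ if and only if every continuous real function that is intrinsically Lipschitz off $\Theta$ is Lipschitz.*

In particular, $\Theta\subset\mathbb R^n$ is removable exactly when, for each Hausdorff function $h$, any two points are joined by almost shortest paths with $\mathcal H^h(K(\gamma))=0$.

The next theorem shows that this condition is strictly weaker than permeability, and answers the question of [LS].

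**Theorem B.** *Let $n\ge2$, and let $\varphi$ be a Hausdorff function with $\varphi(t)=o(t^{n-1})$ as $t\to0$. There is a compact removable set $\Theta\subset\mathbb R^n$ with $\mathcal H^\varphi(\Theta)=0$ that is not permeable. In fact, $\mathbb R^n\setminus\Theta$ is disconnected, and every path joining two different components meets $\Theta$ in an uncountable set.*

Thus $\Theta$ can have Hausdorff dimension $n-1$. The size is optimal, since closed sets of $\sigma$-finite $\mathcal H^{n-1}$ measure are permeable (Lemma 2).

Call $z\in M$ **regular** if the infimum of the lengths of thin paths from $z$ to $z'$ tends to $0$ as $z'\to z$.

**Theorem C.** *A subset $\Theta$ of a proper length space is permeable if and only if it is removable and every nonconstant rectifiable path passes through a regular point. In $\mathbb R^n$, $n\ge2$, removability and permeability are equivalent in each of these cases:*

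- (a) *$\overline\Theta$ contains no nonconstant rectifiable path, as when $\Theta$ is a Cantor set;*
- (b) *$\Theta$ is closed and meets every line in some fixed direction in a countable set, as when $\Theta$ is the graph of a continuous function on a closed set;*
- (c) *$\Theta$ is an arc or a Jordan curve.*

The last remark of [LS] gives evidence that Brownian graphs might be impermeable. Theorem C and a theorem of Doherty and Miller [DM], which supplies all the probabilistic input, give the opposite conclusion.

**Corollary.** *The graph of standard Brownian motion on $[0,1]$ is almost surely permeable.*

For a Borel function $g\ge0$, put
$$\delta_g(x,y)=\inf\Big\{\int_\gamma g\,ds:\ \gamma\text{ a thin path from }x\text{ to }y\Big\}.$$

**Theorem D.** *Let $\Theta\subset\mathbb R^n$ be compact, $n\ge2$, and let $1\le p<\infty$. The following are equivalent.*

- (i) *Every continuous $f:\mathbb R^n\to\mathbb R$ that lies in $W^{1,p}(\mathbb R^n\setminus\Theta)$ lies in $W^{1,p}(\mathbb R^n)$.*
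- (ii) *For every Borel $g\ge0$ in $L^p(\mathbb R^n)$, $p$-almost every path $\gamma$, with endpoints $x,y$, satisfies $\delta_g(x,y)\le\int_\gamma g\,ds$.*
- (iii) *For all disjoint closed sets $A,B$, the paths from $A$ to $B$ and the thin paths from $A$ to $B$ have the same $p$-modulus.*

*These conditions imply that $\Theta$ is permeable.*

The case $p=n$ of this characterization is due to Ntalampekos [N1, N2], and (ii) is modelled on a criterion in [N1]. The contribution here is the full range of exponents. By Theorem B, thin paths no longer characterize removability at the Lipschitz endpoint.

## 2. Proof of Theorem A

The following classical argument replaces the transfinite induction of [LS].

**Lemma 1.** *Let $\gamma$ be a rectifiable path from $x$ to $y$, let $K\subset M$ be closed, let $u:M\to\mathbb R$ be continuous, and let $g\ge0$ be Borel. Suppose that $u(K\cap|\gamma|)$ is Lebesgue null. Suppose also that $|u(a)-u(b)|\le\int_\beta g\,ds$ for every subpath $\beta$ that avoids $K$, where $a,b$ are its endpoints. Then $|u(x)-u(y)|\le\int_\gamma g\,ds$.*

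*Proof.* Parametrize $\gamma$ by arclength. Let $I_j$ be the components of the complement of $\gamma^{-1}(K)$ in the parameter interval. Each $u(\gamma(I_j))$ is an interval of length at most $\int_{I_j}g\circ\gamma$. These intervals, together with a null set, cover the interval between $u(x)$ and $u(y)$. ∎

**Part 1.** Assume (Ch$_C$), and let $u:M\to\mathbb R$ be continuous and intrinsically $1$-Lipschitz off $\Theta$. Use the gauge $\tau(A)=\operatorname{diam}u(A)$. Summing along a chain gives $|u(x)-u(y)|\le C\rho(x,y)+2\varepsilon$. So $\Theta$ is $C$-removable.

Conversely, let $\Theta$ be $C$-removable. Fix $\tau$, $x$, $y$ and $\varepsilon<1$. We may replace $\tau$ by $\min(\tau,1)$. Put $N=(C\rho(x,y)+\varepsilon)/\varepsilon$, and define
$$u(z)=\inf\{\text{length}+N\cdot(\tau\text{-defect})\},$$
where the infimum is over chains from $x$ to $z$. Then $u$ is finite and $u(x)=0$.

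Appending a jump shows that $|u(a)-u(b)|\le N\tau(\{a,b\})$, so $u$ is continuous. Appending a path shows that $u$ is intrinsically $1$-Lipschitz off $\Theta$. Hence $u(y)\le C\rho(x,y)$. Any chain to $y$ whose cost is less than $C\rho(x,y)+\varepsilon$ satisfies (Ch$_C$).

**Part 2.** Assume (P$_C$), and let $u$ be continuous and intrinsically $1$-Lipschitz off $\Theta$. Take $\tau(A)=\operatorname{diam}u(A)$ and a path $\gamma$ as in (P$_C$). Then $u(K(\gamma))$ is Lebesgue null. Lemma 1 gives $|u(x)-u(y)|\le\ell(\gamma)<C\rho(x,y)+\varepsilon$.

Conversely, let $M$ be a complete length space and assume (Ch$_C$). Fix $\tau$, points $x\ne y$, and $0<\eta\le\frac12$. Define another gauge by
$$\tau^*(A)=\operatorname{diam}A+\tau\big(\{z:\operatorname{dist}(z,A)\le2C\operatorname{diam}A\}\big).$$
We always discard jumps $(a,a)$.

Choose a chain $\mathcal C_1$ from $x$ to $y$ with length $<Cd(x,y)+\eta$ and $\tau^*$-defect $<\eta$. Given $\mathcal C_k$, form $\mathcal C_{k+1}$ by replacing each jump $(a,b)$ with a chain from $a$ to $b$ supplied by (Ch$_C$) for $\tau^*$. Choose the tolerance $\varepsilon$ for that jump to be at most $d(a,b)/4$, and make all these tolerances sum to at most $2^{-k-1}$. Thus $\mathcal C_k$ has $\tau^*$-defect at most $2^{-k}$.

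Turn $\mathcal C_k$ into a path $\gamma_k:[0,1]\to M$ by filling each jump $(a,b)$ with a path of length at most $2d(a,b)$. Parametrize so that each step occupies a nondegenerate interval, and so that $\gamma_{k+1}$ is obtained by changing $\gamma_k$ only on its jump intervals.

If $J$ is the interval of a jump $(a,b)$ of $\mathcal C_k$, then
$$\ell(\gamma_m|_J)\le2Cd(a,b)\qquad(m\ge k).\tag{1}$$
This follows by induction on $m-k$. The case $m=k$ is clear. The chain replacing $(a,b)$ has length at most $(C+\frac14)d(a,b)$, and the distances spanned by its jumps sum to at most $d(a,b)/4$. The inductive step therefore follows from $C+\frac14+\frac{2C}4\le2C$.

By (1), $\sup_t d(\gamma_m(t),\gamma_k(t))\le4C2^{-k}$ for $m\ge k$. So $\gamma_k$ converges uniformly to a path $\gamma$ from $x$ to $y$. By (1) and lower semicontinuity of length,
$$\ell(\gamma)\le Cd(x,y)+\eta+2C\eta.$$

Outside the jump intervals of $\mathcal C_k$, the path $\gamma$ avoids $\Theta$. Hence $K(\gamma)$ is covered by the finitely many closed balls $\overline B(a,2Cd(a,b))$, one for each jump of $\mathcal C_k$. Their $\tau$-values sum to at most $2^{-k}$. So $K(\gamma)$ is $\tau$-null, and taking $\eta$ small proves (P$_C$).

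**Part 3.** Fix $\tau,x,y,\varepsilon$. All relevant paths lie in the compact ball $D=\overline B(x,C\rho(x,y)+\varepsilon)$. Put
$$h(t)=t+\sup\{\min(1,\tau(A)):A\subset D,\ \operatorname{diam}A\le t\}.$$
The Lebesgue number lemma gives $h(0+)=0$. Every $\mathcal H^h$-null subset of $D$ is $\tau$-null.

**Part 4.** One direction is trivial. For the other, consider the Banach space of bounded continuous real functions that are intrinsically Lipschitz off $\Theta$. Its norm is the supremum norm plus the least intrinsic Lipschitz constant.

By hypothesis, the functionals $u\mapsto(u(a)-u(b))/d(a,b)$, $a\neq b$, are pointwise bounded, hence uniformly bounded. So there is $C$ such that every continuous $u:M\to[-1,1]$ that is intrinsically $1$-Lipschitz off $\Theta$ is $C$-Lipschitz.

For a general continuous $u$ that is intrinsically $1$-Lipschitz off $\Theta$, apply this to the truncation of $u-u(z)$ to $[-1,1]$, for each $z$. It follows that $u$ is locally $C$-Lipschitz. In a length space it is then $C$-Lipschitz. ∎

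*Remark.* The converse in part 2 also holds in complete quasiconvex spaces, on replacing $d$ by $\rho$. Some hypothesis is needed. In the compact space $[0,1]\times(\{0\}\cup\{1/k:k\ge1\})$, the set $[0,1]\times\{0\}$ is removable but fails (P$_C$) for every $C$.

## 3. Proof of Theorem B

We remove pairwise disjoint boxes from a cube. Some of them are long and narrow and accumulate on prescribed lines, so that continuity transfers the Lipschitz bound to those lines.

Replacing $\varphi(t)$ by $\varphi(t)+t^n$, we may assume that $\mathcal H^\varphi$-null sets are Lebesgue null. Sets of $\sigma$-finite $\mathcal H^{n-1}$ measure are $\mathcal H^\varphi$-null.

A *box* is a product of nondegenerate compact intervals with rational endpoints. Enumerate without repetition, as $L_1,L_2,\dots$, the axis-parallel lines whose $n-1$ constant coordinates lie in $\sqrt2+\mathbb Q$. Each $L_m$ meets the boundary of any box in at most two points.

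**Construction.** Let $F_0=\mathbb R^n\setminus(0,1)^n$. At stage $m\geq1$ we choose a countable family $\mathcal B_m$ of pairwise disjoint boxes, all disjoint from $F_{m-1}$, such that
$$F_m=F_{m-1}\cup L_m\cup\bigcup\mathcal B_m$$
is closed. The family has two parts.

*Narrow boxes.* After permuting coordinates, write $L_m=\mathbb R\times\{q\}$. List the nondegenerate compact rational intervals $I$ with $(I\times\{q\})\cap F_{m-1}=\emptyset$ as $I_1,I_2,\dots$, repeating each infinitely often. If there are none, choose no narrow boxes.

Choose successively pairwise disjoint boxes $P_k\subset B(q,1/k)\setminus\{q\}$ in $\mathbb R^{n-1}$, so close to $q$ that $I_k\times P_k$ misses the closed set $F_{m-1}$. The boxes $I_k\times P_k$ accumulate only on $L_m$. Therefore
$$F_m'=F_{m-1}\cup L_m\cup\bigcup_k(I_k\times P_k)$$
is closed.

*Filling boxes.* Take a Whitney decomposition of the bounded open set $W=\mathbb R^n\setminus F_m'$. It consists of closed dyadic cubes $Q_1,Q_2,\ldots\subset W$ that cover $W$, have disjoint interiors, and are locally finite in $W$.

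Since $\mathcal H^\varphi(\partial Q_j)=0$, we can cover $\partial Q_j$ by open sets with $\sum\varphi(\operatorname{diam})<2^{-m-j}$. Choose a box $Q_j'\subset\operatorname{int}Q_j$ so large that these sets cover $Q_j\setminus\operatorname{int}Q_j'$.

Let $\mathcal B_m$ consist of the boxes $I_k\times P_k$ and $Q_j'$. Local finiteness shows that $F_m$ is closed.

Put $\mathcal B=\bigcup_m\mathcal B_m$ and
$$\Theta=[0,1]^n\setminus\bigcup_{B\in\mathcal B}\operatorname{int}B.$$
This set is compact. The closed sets $F_0$ and $B\in\mathcal B$ are pairwise disjoint, and their interiors are the components of $\mathbb R^n\setminus\Theta$.

**Size.** The set
$$S=\partial F_0\cup\bigcup_mL_m\cup\bigcup_{B\in\mathcal B}\partial B$$
is $\mathcal H^\varphi$-null. For every $m$ we have $\Theta\cap F_m'\subset S$. So $\Theta\setminus S$ is covered by the sets $Q_j\setminus\operatorname{int}Q_j'$ of stage $m$, and hence has a cover with $\sum\varphi(\operatorname{diam})\le2^{-m}$.

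Thus $\mathcal H^\varphi(\Theta)=0$. In particular, $\Theta$ is Lebesgue null and $\mathcal B\neq\emptyset$.

**Removability.** Let $u:\mathbb R^n\to\mathbb R$ be continuous and intrinsically $1$-Lipschitz off $\Theta$. Fix $m$ and use the notation of stage $m$.

The compact set $Z=L_m\cap F_{m-1}\cap\Theta$ is countable. Indeed, each of its points lies on $\partial F_0$, on an earlier line, or on the boundary of a box in $\mathcal B$.

We claim that $u|_{L_m}$ is locally $1$-Lipschitz outside $Z$. This is clear near points outside $\Theta$. A point of $L_m\setminus F_{m-1}$ has a neighbourhood $I\times\{q\}$ in $L_m$ with $I=I_k$ for infinitely many $k$. For these $k$, the function $u$ is $1$-Lipschitz on the box $I\times P_k$, whose interior is convex and misses $\Theta$. As $P_k\to\{q\}$, continuity shows that $u$ is $1$-Lipschitz on $I\times\{q\}$. This proves the claim.

By Lemma 1, $u$ is $1$-Lipschitz on $L_m$. By density and continuity, it is $1$-Lipschitz on every axis-parallel line, and hence Lipschitz on $\mathbb R^n$. Since $\Theta$ is closed and Lebesgue null, $|\nabla u|\le1$ almost everywhere. So $u$ is $1$-Lipschitz.

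**Impermeability.** Sierpiński's theorem [S] says that if a compact connected metric space is a countable union of pairwise disjoint closed sets, then at most one of them is nonempty.

Suppose that a path $\gamma$ joins two components of $\mathbb R^n\setminus\Theta$ and that $|\gamma|\cap\Theta$ is countable. Partition $|\gamma|$ into $|\gamma|\cap F_0$, the sets $|\gamma|\cap B$ for $B\in\mathcal B$, and the countably many remaining singletons. These sets are closed, and at least two are nonempty. This is a contradiction. ∎

A similar obstruction for residual sets of packings appears in [N1]. The optimality of the size in Theorem B follows from a standard observation.

**Lemma 2.** *A closed set $A\subset\mathbb R^n$, $n\ge2$, of $\sigma$-finite $\mathcal H^{n-1}$ measure is permeable.*

*Proof.* By Eilenberg's inequality [F, 2.10.25], a Lipschitz map from a set of finite $\mathcal H^{n-1}$ measure to $S^{n-1}$ has almost all fibres finite. Apply this to the radial projection from $x$, on countably many pieces of $A\setminus\{x\}$. It follows that almost every ray from $x$ meets $A$ in a countable set. The same holds for $y$. So $[x,z]\cup[z,y]$ meets $A$ in a countable compact set for almost every $z$. Take $z$ near the midpoint of $[x,y]$. ∎

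## 4. Duality for thin paths, and Theorem C

In this section $M$ is proper and $w:M\to[c,\infty]$ is continuous, with $c>0$. Then $\delta_w$ is a metric, possibly taking the value $\infty$, and $\delta_w\ge c\,d$. Call $z$ *$w$-regular* if $\delta_w(z,z')\to0$ as $z'\to z$.

If $z_j\to x$ as $j\to-\infty$ and $z_j\to y$ as $j\to+\infty$, then
$$\delta_w(x,y)\le\sum_{j\in\mathbb Z}\delta_w(z_j,z_{j+1}).\tag{2}$$
To see this, suppose the sum is finite. Choose almost optimal thin paths $\alpha_j$ from $z_j$ to $z_{j+1}$, with errors of arbitrarily small sum. Their lengths are summable, so their concatenation extends to a rectifiable path $\alpha$ from $x$ to $y$. It is thin because $K(\alpha)\subset\{x,y\}\cup\bigcup_jK(\alpha_j)$. This concatenation is also used in [LRST, §1.3].

**Proposition 3.** *Suppose that every nonconstant rectifiable path not contained in $\{w=\infty\}$ passes through a $w$-regular point. Then*
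$$\delta_w(x,y)=\sup_{f\in\mathcal F_w}|f(x)-f(y)|,$$
*where $\mathcal F_w$ is the set of compactly supported continuous real functions with $|f(a)-f(b)|\le\delta_w(a,b)$ for all $a,b$.*

Step 2 below is a version of the separation theorems for lower semicontinuous metrics of Matoušková [M] and Ben Yaacov [BY]. We give a direct proof.

*Proof.* Multiplying $w$ by a constant, assume $c=1$. Write $\delta=\delta_w$.

*Step 1: $\delta$ is lower semicontinuous.* Let $x_k\to x$ and $y_k\to y$, and let $\gamma_k$ be thin paths from $x_k$ to $y_k$ with $\int_{\gamma_k}w\,ds\le L<\infty$. We must show that $\delta(x,y)\le L$. We may assume $x\ne y$.

Parametrize $\gamma_k$ on $[0,1]$ proportionally to $w$-length. Then
$$\int_{\gamma_k|_{[s,t]}}w\,ds\le L(t-s)\qquad(s\le t).$$
In particular, these paths are $L$-Lipschitz. By the Arzelà–Ascoli theorem, we may assume that they converge uniformly to a Lipschitz path $\gamma$.

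Let $T$ be the set of $t$ for which $\gamma(t)$ is $w$-regular. Subpaths of thin paths are thin, so for $s\le t$ in $T$,
$$\delta(\gamma(s),\gamma(t))\le\lim_k\big[\delta(\gamma(s),\gamma_k(s))+L(t-s)+\delta(\gamma_k(t),\gamma(t))\big]=L(t-s).\tag{3}$$

The path $\gamma$ is constant on every compact interval $J$ disjoint from $T$. Otherwise the hypothesis gives $w\circ\gamma\equiv\infty$ on $J$. Then $w\circ\gamma_k\to\infty$ uniformly on $J$, so $\ell(\gamma_k|_J)\to0$, and $\gamma|_J$ is constant after all.

Consequently $T\ne\emptyset$, $\gamma(\inf T)=x$ and $\gamma(\sup T)=y$. Choose a nondecreasing sequence $(t_j)_{j\in\mathbb Z}$ in $T$ with limits $\inf T$ and $\sup T$. Then (2) and (3) give $\delta(x,y)\le L$.

*Step 2: separation.* Let $0<L<\delta(x,y)$. We construct $f\in\mathcal F_w$ with $f(y)-f(x)=L$.

We shall choose radii $0<r_j\le2^{-j}$ for $j\ge1$. A *$k$-route* is a finite sequence of points in which each step $(a,b)$ is assigned one of the following types:

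- type $0$, always allowed, with cost $\delta(a,b)$;
- type $j\in\{1,\dots,k\}$, allowed if $d(a,b)\le r_j$, with cost $2^{-j}$.

Every step costs at least $d(a,b)$. We choose the radii inductively so that *no $k$-route from $x$ to $y$ has total cost at most $L$*. For $k=0$ this is the triangle inequality.

Suppose that the assertion holds for $k-1$, but that no choice of $r_k$ works. Take $k$-routes of cost at most $L$ for a sequence of values of $r_k$ tending to $0$. Each has at most $2^kL$ steps of nonzero type. After merging consecutive steps of type $0$, the total number of steps is bounded. All vertices lie in the compact ball $\overline B(x,L)$.

Pass to a subsequence along which the sequence of types is fixed and all vertices converge. In the limit, steps of type $k$ have equal endpoints and can be deleted. Steps of types $1,\dots,k-1$ remain allowed. By Step 1, each limiting step of type $0$ costs at most the lower limit of the corresponding costs. We obtain a $(k-1)$-route of cost at most $L$, a contradiction. So the radii can be chosen.

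Let $u(z)$ be the infimum of the costs of all $k$-routes from $x$ to $z$, over all $k$. Put $f=\min(u,L)-L$. Then $f(x)=-L$, $f(y)=0$, and $f$ vanishes outside $B(x,L)$.

Appending a step of type $0$ gives $|f(a)-f(b)|\le\delta(a,b)$. Appending a step of type $j$ gives $|f(a)-f(b)|\le2^{-j}$ whenever $d(a,b)\le r_j$. So $f$ is continuous and belongs to $\mathcal F_w$. ∎

**Proof of Theorem C.** If $\Theta$ is permeable, then it is removable by Theorem A, and every point is regular.

Conversely, assume removability and the condition on paths. Proposition 3 applies with $w=1$. Rectifiable paths in $M\setminus\Theta$ are thin, so each $f\in\mathcal F_1$ is intrinsically $1$-Lipschitz off $\Theta$. By removability, each such $f$ is $1$-Lipschitz. Hence $\delta_1\le d$, which is permeability.

It remains to verify the condition on paths in the three cases.

(a) Every point outside $\overline\Theta$ is regular.

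(b) Let $e$ be a unit vector in the given direction, and fix $z$. There are arbitrarily small $t>0$ with $z+te\notin\Theta$. For $z'$ close enough to $z$, the polygon through $z$, $z+te$, $z'+te$, $z'$ is thin. So $\limsup_{z'\to z}\delta_1(z,z')\le2t$. Thus every point is regular.

(c) Points outside $\Theta$ are regular. The trace of a nonconstant rectifiable path in $\Theta$ contains a subarc $A$ of finite length. Near a non-endpoint $z$ of $A$, the sets $\Theta$ and $A$ coincide. Since $A$ is permeable by Lemma 2, $z$ is regular. ∎

**Proof of the Corollary.** Doherty and Miller [DM] proved that the graph $\Gamma$ is almost surely $W^{1,\infty}$-removable. That is, continuous functions on $\mathbb R^2$ lying in $W^{1,\infty}(\mathbb R^2\setminus\Gamma)$ lie in $W^{1,\infty}(\mathbb R^2)$.

Let $u$ be continuous and intrinsically $1$-Lipschitz off $\Gamma$. Applying their theorem to $\chi u$, for $\chi\in C_c^\infty$, shows that $u$ is locally Lipschitz. Since $\Gamma$ has area zero, $|\nabla u|\le1$ almost everywhere. So $\Gamma$ is removable, and Theorem C(b) applies. ∎

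## 5. Proof of Theorem D

Put $\Omega=\mathbb R^n\setminus\Theta$. All paths in this section are rectifiable.

The $p$-modulus of a family of paths is $\inf\int g^p$, taken over the *admissible* functions: Borel $g\ge0$ with $\int_\gamma g\,ds\ge1$ for every path in the family. "$p$-almost every" means outside a family of modulus zero. We use the following standard facts, which go back to Fuglede; see [HKST, Chapters 5–7].

- **(F1)** Modulus is countably subadditive. The paths having a subpath in a null family form a null family. Almost every translate of a fixed segment lies outside a given null family.
- **(F2)** A Borel function in $L^p$ is integrable along $p$-almost every path. If $g_k\to g$ in $L^p$, then along a subsequence $\int_\gamma|g_k-g|\,ds\to0$ for $p$-almost every $\gamma$.
- **(F3)** Let $U$ be open and $f\in C(U)\cap W^{1,p}(U)$. Then $|f(x)-f(y)|\le\int_\gamma|\nabla f|\,ds$ for $p$-almost every path in $U$, where $x,y$ are its endpoints. There are Borel functions $g$, with $\|g\|_p$ arbitrarily close to $\|\nabla f\|_p$, such that this inequality holds with $g$ in place of $|\nabla f|$ for every path in $U$. These are called *upper gradients*.

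### (i) implies (ii)

*Step 1: $\Theta$ is Lebesgue null.* This is known; we include a proof. By the closed graph theorem, there is $C$ such that
$$\|\nabla f\|_{L^p(\mathbb R^n)}\le C\big(\|f\|_\infty+\|f\|_{W^{1,p}(\Omega)}\big)$$
for all bounded continuous $f$ on $\mathbb R^n$ that lie in $W^{1,p}(\Omega)$.

Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $\Theta$. Apply the inequality to $N^{-1}\chi\sin Nx_1$ and $N^{-1}\chi\cos Nx_1$, add, and let $N\to\infty$. This gives $\mathcal L^n(\Theta)^{1/p}\le2C\|\chi\|_{L^p(\Omega)}$. The right side tends to $0$ as the support of $\chi$ shrinks to $\Theta$.

*Step 2: (ii) holds when $g$ is finite and continuous on $\Omega$.* By Step 1, there are continuous $\chi_k\ge0$ that equal $1$ on $\Theta$, are supported within distance $1/k$ of $\Theta$, and satisfy $\|\chi_k\|_p\le2^{-k}$. Put $v=\sum_k\chi_k\in L^p$. For $\varepsilon>0$, let
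$$w=g+\varepsilon(1+v).$$

The function $w:\mathbb R^n\to[\varepsilon,\infty]$ is continuous, locally in $L^p$, and infinite exactly on $\Theta$. Every point of $\Omega$ is $w$-regular, so Proposition 3 applies. Since $\mathcal F_w$ is separable in the supremum norm, a fixed countable subfamily gives the same supremum for all $x,y$.

Each $f\in\mathcal F_w$ has compact support and is locally Lipschitz on $\Omega$, with $|\nabla f|\le w$ almost everywhere. By (i), $f\in W^{1,p}(\mathbb R^n)$. Apply (F3) to the countable subfamily. For $p$-almost every $\gamma$, with endpoints $x,y$, we obtain
$$\delta_g(x,y)\le\delta_w(x,y)\le\int_\gamma g\,ds+\varepsilon\int_\gamma(1+v)\,ds.$$
Let $\varepsilon\to0$ along a sequence, and use (F2).

*Step 3: general $g$.* We use the standard device of averaging with a variable radius. For $0<t\le\frac12$ and $|z|\le1$, put
$$T_{t,z}(x)=x+t\min(1,\operatorname{dist}(x,\Theta))\,z.$$
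This is a $(1+t)$-Lipschitz homeomorphism of $\mathbb R^n$ with a $2$-Lipschitz inverse. It fixes $\Theta$ pointwise, so it maps thin paths to thin paths.

Let $g_t(x)$ be the average of $g(T_{t,z}x)$ over the unit ball $|z|\le1$. On $\Omega$ this is the average of $g$ over a ball whose radius is positive and continuous in $x$. So $g_t$ is finite and continuous on $\Omega$.

The operators $g\mapsto g_t$ have norm at most $2^{n/p}$ on $L^p$, and they converge to the identity on $C_c$ as $t\to0$. Hence $g_t\to g$ in $L^p$.

If $\alpha$ is a thin path between points $a,b\in\Theta$, so is each $T_{t,z}\circ\alpha$. The average over $z$ of $\int_{T_{t,z}\circ\alpha}g\,ds$ is at most $(1+t)\int_\alpha g_t\,ds$. Therefore
$$\delta_g(a,b)\le(1+t)\,\delta_{g_t}(a,b)\qquad(a,b\in\Theta).\tag{4}$$

By (F1), (F2) and Step 2, there are $t_k\to0$ such that $p$-almost every $\gamma$ has both of these properties:

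- $\int_\gamma|g_{t_k}-g|\,ds\to0$;
- every subpath of $\gamma$ satisfies the inequality in (ii) for every $g_{t_k}$.

Fix such a $\gamma$. If it misses $\Theta$, it is thin and there is nothing to prove. Otherwise let $\beta$ be the subpath from its first point $a$ in $\Theta$ to its last point $b$ in $\Theta$. By (4),
$$\delta_g(a,b)\le(1+t_k)\int_\beta g_{t_k}\,ds\longrightarrow\int_\beta g\,ds.$$
The two remaining pieces of $\gamma$ are thin, so (ii) follows from the triangle inequality.

### (ii) implies (iii)

If $g\in L^p$ is admissible for the thin paths from $A$ to $B$, then $\delta_g\ge1$ on $A\times B$. By (ii), $\int_\gamma g\,ds\ge1$ for $p$-almost every path from $A$ to $B$. So the modulus of the full family is at most that of the thin subfamily. The reverse inequality is trivial.

### (iii) implies (i)

Let $f$ be as in (i). Then $f\in L^p(\mathbb R^n)$, since $\Theta$ is compact. Let $g\in L^p(\Omega)$ be an upper gradient of $f$ in $\Omega$, extended by zero. By Lemma 1, the upper gradient inequality holds on every thin path in $\mathbb R^n$.

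Fix an integer $k\ge1$. For $j\in\mathbb Z$, put
$$A_j=\{f\le j/k\},\qquad B_j=\{f\ge(j+1)/k\},\qquad S_j=\mathbb R^n\setminus(A_j\cup B_j).$$
Every path from $A_j$ to $B_j$ has a subpath from $A_j$ to $B_j$ that lies in $S_j$ except for its endpoints. So $kg\mathbf 1_{S_j}$ is admissible for the thin paths from $A_j$ to $B_j$.

By (iii), there is a Borel function $g_j\ge0$, with integral at least $1/k$ along every path from $A_j$ to $B_j$, such that
$$\int g_j^p\le\int_{S_j}g^p+2^{-|j|}/k.$$
By the subpath observation, we may assume that $g_j$ vanishes outside $S_j$.

The sets $S_j$ are disjoint, so $G_k=\sum_jg_j$ satisfies $\|G_k\|_p^p\le\|g\|_p^p+3/k$. Counting the intervals $[j/k,(j+1)/k]$ between $f(x)$ and $f(y)$ gives
$$|f(x)-f(y)|\le\int_{[x,y]}G_k\,ds+\frac2k\qquad(x,y\in\mathbb R^n).$$

Let $\psi$ be a standard mollifier. Averaging over translates gives the same inequality for $f*\psi$ and $G_k*\psi$. The functions $G_k*\psi$ are uniformly bounded and uniformly Lipschitz. A subsequence therefore converges locally uniformly to a continuous function $H$, and $\|H\|_p\le\|g\|_p$ by Fatou's lemma. It follows that $|\nabla(f*\psi)|\le H$. Taking the infimum over $g$, we get
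$$\|\nabla(f*\psi)\|_{L^p(\mathbb R^n)}\le\|\nabla f\|_{L^p(\Omega)}.$$

For $p>1$, this proves $f\in W^{1,p}(\mathbb R^n)$. For $p=1$, it proves that $f\in BV(\mathbb R^n)$ with $|Df|(\mathbb R^n)\le|Df|(\Omega)$. Thus $Df$ is concentrated on $\Omega$, where it is absolutely continuous. So $f\in W^{1,1}(\mathbb R^n)$.

### The conditions imply permeability

Let $x,y\in\Omega$. Apply (ii) to the indicator function $g$ of the ball $B(x,|x-y|+2)$. By (F1), $\delta_g(x+z,y+z)\le|x-y|$ for almost every $z$ with $|z|<1$.

A path from $x+z$ with $g$-length less than $|x-y|+1$ stays in that ball. Hence $\delta_1(x+z,y+z)\le|x-y|$ for these $z$. Since $x$ and $y$ are regular, letting $z\to0$ gives $\delta_1(x,y)\le|x-y|$.

Finally, $\Omega$ is dense by Step 1. Inequality (2), applied to sequences in $\Omega$ that converge rapidly to the endpoints, extends the bound to all $x,y\in\mathbb R^n$. ∎

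For compact sets we have therefore proved
$$W^{1,p}\text{-removable for some }p<\infty\ \Longrightarrow\ \text{permeable}\ \Longrightarrow\ \text{removable}.$$
Neither implication reverses in the plane. The Brownian graph is almost surely permeable, but it is almost surely not $W^{1,p}$-removable for any finite $p$ [DM]. The set in Theorem B is removable but not permeable.
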